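# A short proof of chaos and analytic rigidity for two-centre billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baranzini and Terracini proved that a two-centre billiard whose table contains the segment between the centres is chaotic and analytically non-integrable at every energy $h\ge0$, unless the wall is a confocal ellipse. We give a short elementary proof of the full theorem. The orbits come from minimising one explicit function on a box, with the separation constants of the flights treated as free variables. Non-integrability follows from single flights, without symbolic dynamics. The argument also covers an explicit interval of negative energies.

## 1. The theorem

A particle moves in the plane with Hamiltonian
$$H=\tfrac12|p|^2-\frac{m_1}{r_1}-\frac{m_2}{r_2},\qquad m_1,m_2>0,$$
where $r_1,r_2$ are its distances from two fixed centres. Collisions with the centres are regularised as usual. A similarity and a rescaling of time put the centres at $(-1,0)$ and $(1,0)$ without changing the sign of the energy.

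Let $\Omega$ be a bounded domain with $C^1$ boundary that contains the closed segment between the centres. The particle reflects elastically at $\partial\Omega$. The phase space $M_h$ consists of the *states* $(q,v)$ of energy $h$ with $q\in\partial\Omega$ and $v$ pointing strictly inwards. The angle $\alpha$ between $v$ and the inward normal identifies $M_h$ with $\partial\Omega\times(-\pi/2,\pi/2)$.

A *flight* is an arc of a solution that starts and ends transversally on $\partial\Omega$ and otherwise lies in $\Omega$. The billiard map $\beta$ sends the initial state of a flight to its reflected final state. By transversality and time reversal, $\beta$ is a homeomorphism between open subsets of $M_h$. A *first integral* is a function $F:M_h\to\mathbb R$ with $F\circ\beta=F$ wherever $\beta$ is defined.

**Theorem.** *Let $h\ge0$, and suppose that $\partial\Omega$ is not an ellipse with foci at the centres.*

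**(A)** *There are an alphabet $\mathcal S=\{k_0,k_0+1,\dots\}$, a $\beta$-invariant set $\Lambda\subset M_h$, and a continuous surjection $\Pi:\Lambda\to\mathcal S^{\mathbb Z}$ that semiconjugates $\beta$ to the shift. The map $\Pi$ records the winding numbers of successive flights around the segment. Every $n$-periodic sequence is the code of a fixed point of $\beta^n$. For every finite non-empty $\mathcal A\subset\mathcal S$, the invariant set $\Pi^{-1}(\mathcal A^{\mathbb Z})$ is compact and has topological entropy at least $\log|\mathcal A|$.*

**(B)** *There is a non-empty open set $O\subset M_h$ such that every first integral that is real-analytic in $\alpha$ for each fixed $q$ is constant on $O$. If $\partial\Omega$ is real-analytic, every real-analytic first integral is constant on $M_h$.*

### Previous work

The theorem is due to Baranzini and Terracini [3, Theorems 1 and 2 and Section 5], apart from the slightly weaker regularity asked of $F$ in the first sentence of (B). To my knowledge theirs is the only earlier proof. The exception is necessary, because a confocal ellipse is an integrable wall; see Takeuchi and Zhao [9, Theorem 6]. An earlier result of this kind, for one centre at high energy, is in [2].

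### What is new

The contribution is the proof. It uses no result of [3], and it replaces each main step as follows.

| Step | In [3] | Here |
|---|---|---|
| Connecting arcs | Negative curvature of the regularised Jacobi metric and the Cartan–Hadamard theorem | One scalar equation; uniqueness is not needed |
| Control of long arcs | Transit-time asymptotics and exponential $C^1$ approximation of invariant manifolds | Divergence of $\int_0 d\xi/\xi$ |
| Arcs stay in $\Omega$ | Uniform angle, speed and time estimates | One sign inequality |
| Reflection law | Poincaré–Miranda theorem, for finite and countable products | Minimum of an explicit function on a box |
| Non-integrability | Infinite itineraries with diverging winding numbers | Single flights and the identity theorem |

Section 6 extends (A) and the first assertion of (B) to some negative energies, which [3] does not treat.

Several ideas are borrowed. From [3] I keep the use of a boundary arc around a minimum of $r_1+r_2$, the sign condition at its ends, the coding by winding numbers, and the final compactness argument. The function $S_k$ below is Jacobi's separated action [5]. Building orbits from an action dominated by one-site terms is the idea of the anti-integrable limit [1, 4]. Formula (9) is an exact version of a separatrix map [7]. Excluding analytic integrals by means of an accumulating set goes back to Poincaré; see [6].

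## 2. Separation of variables

The map $\xi+i\eta\mapsto\cosh(\xi+i\eta)$ sends the half-cylinder $\xi>0$, $\eta\in\mathbb R/2\pi\mathbb Z$, conformally onto the complement of the segment. On the segment, $\xi=0$. We have $r_{1,2}=\cosh\xi\pm\cos\eta$, so the level curves of $\xi$ are the confocal ellipses.

The Euclidean metric is $r_1r_2(d\xi^2+d\eta^2)$. Therefore
$$2r_1r_2(H-h)=p_\xi^2+p_\eta^2-A(\xi)-B(\eta),$$
where, with $\mu=m_1+m_2$,
$$
\begin{aligned}
A(\xi)&=2\mu(\cosh\xi-1)+2h\sinh^2\xi,\\
B(\eta)&=2m_1(1-\cos\eta)+2m_2(1+\cos\eta)+2h\sin^2\eta .
\end{aligned}
$$
Note that $A(0)=A'(0)=0$, that $A'>0$ on $(0,\infty)$, and that $B>0$.

After the time change $dt_{\rm phys}=r_1r_2\,dt$, the motions of energy $h$ are the solutions of $\ddot\xi=A'/2$, $\ddot\eta=B'/2$ with $\dot\xi^2+\dot\eta^2=A+B$. Each has a *separation constant* $c$, defined by
$$\dot\xi^2=A(\xi)-c,\qquad \dot\eta^2=B(\eta)+c. \tag{1}$$
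From now on, velocities, normals and scalar products refer to the Euclidean $(\xi,\eta)$-plane. By conformality, the reflection law there is the usual one. For $q=(\xi,\eta)$ put
$$V_\pm(q,c)=\Big(\pm\sqrt{A(\xi)-c},\ \sqrt{B(\eta)+c}\Big).$$

Let $G$ be the inverse of $A$ on $(0,\infty)$. A solution with $c>0$ and initial velocity $V_-$ *descends* with velocity $V_-$ to the level $\xi_c=G(c)>0$. It turns there, since $A'(\xi_c)>0$, and then *ascends* with velocity $V_+$. The time and the action of the $\xi$-motion between $\xi_c$ and a level $\rho>\xi_c$ are
$$T(\rho,c)=\int_{\xi_c}^{\rho}\frac{d\xi}{\sqrt{A-c}},\qquad J(\rho,c)=\int_{\xi_c}^{\rho}\sqrt{A-c}\;d\xi. \tag{2}$$

Put $w=\sqrt{A(\rho)-c}$ and substitute $\xi=G(c+u^2)$. After an integration by parts in $J$, we get
$$T=2\int_0^wG'(c+u^2)\,du,\qquad J=\int_0^w\big(\rho-G(c+u^2)\big)\,du.$$
So $T$ and $J$ are smooth for $0<c<A(\rho)$. The last integrand vanishes at $u=w$, so
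$$\partial_\rho J=\sqrt{A(\rho)-c},\qquad \partial_cJ=-\tfrac12T. \tag{3}$$
Finally, $A(\xi)\le C^2\xi^2$ on $[0,\rho]$ for some $C>0$. Hence, for fixed $\rho$,
$$T(\rho,c)\ge\int_{\xi_c}^{\rho}\frac{d\xi}{C\xi}\longrightarrow\infty\qquad\text{as }c\downarrow0. \tag{4}$$

## 3. A formula for the billiard map

### A boundary arc

Let $a=\min_{\partial\Omega}\xi>0$. The solid ellipse $\{\xi<a\}$ is connected, contains the segment and misses $\partial\Omega$, so it lies in $\Omega$. Hence the outward unit normal $\nu$ equals $(1,0)$ at every boundary point with $\xi=a$. At these points $V_\pm(q,0)\cdot\nu=\pm\sqrt{A(a)}$.

By compactness there is $\delta>0$, smaller than $A(a)$ and $\min B$, such that
$$V_-(q,c)\cdot\nu(q)<0<V_+(q,c)\cdot\nu(q)\qquad\text{if } q\in\partial\Omega,\ \ \xi(q)\le a+\delta,\ \ |c|\le\delta. \tag{5}$$
In words, up to the level $a+\delta$ these solutions can cross the wall only inwards while descending, and only outwards while ascending.

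Take a component of $\partial\Omega$ on which $\xi$ attains the value $a$. Give it a regular periodic $C^1$ parametrisation $\gamma(s)=(\xi(s),\eta(s))$ with $\xi(0)=a$, and lift $\eta(s)$ to a continuous real function. The function $\xi(s)$ is not constant. Otherwise this component would be the whole ellipse $\xi=a$, and the connected set $\Omega$ would be its interior.

Decrease $\delta$ so that $\xi(s)$ takes the value $a+\delta$. Apply the mean value theorem between $0$ and the nearest parameter on each side at which this value is taken. We obtain an interval $I=[s_-,s_+]$, with $s_-<0<s_+$, such that
$$\xi'(s_-)<0<\xi'(s_+),\qquad \xi<a+\delta\ \text{ on } I.$$
In particular $I$ is shorter than a period, so $\gamma$ is injective on $I$.

A state $(\gamma(s),v)$ with $s\in I$ is determined by $s$ and its tangential momentum
$$p=v\cdot\gamma'(s)=\sqrt{A+B}\,|\gamma'(s)|\sin\alpha.$$
We write this state as $(s,p)$. Reflection preserves $p$. The tangential momenta of $V_\pm$ are
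$$P_\pm(s,c)=\pm\,\xi'(s)\sqrt{A(\xi(s))-c}+\eta'(s)\sqrt{B(\eta(s))+c}.$$
Since $P_+(s,0)-P_-(s,0)=2\xi'(s)\sqrt{A(\xi(s))}$, we can fix $\varepsilon\in(0,\delta)$ such that
$$P_+(s_-,c)<P_-(s_-,c'),\qquad P_+(s_+,c)>P_-(s_+,c')\qquad\text{for all }c,c'\in[0,\varepsilon]. \tag{6}$$

### Flights from the arc to itself

One turn of $\eta$ takes time $L(c)=\int_0^{2\pi}(B+c)^{-1/2}d\eta$. For $x,y\in I$ and $0<c\le\varepsilon$, define
$$N(x,y,c)=\frac1{L(c)}\left(T(\xi(x),c)+T(\xi(y),c)-\int_{\eta(x)}^{\eta(y)}\frac{d\eta}{\sqrt{B+c}}\right). \tag{7}$$
This function is continuous. Both $T$ terms are at least $T(a,c)$, while $L$ and the last integral are bounded. So by (4),
$$N(x,y,c)\to+\infty\quad\text{as }c\downarrow0,\ \text{uniformly in }x,y\in I. \tag{8}$$

**Lemma.** *If $N(x,y,c)$ is an integer $k$, then*
$$\beta\big(x,P_-(x,c)\big)=\big(y,P_+(y,c)\big). \tag{9}$$
*The corresponding flight avoids the segment and, when closed up along $\gamma(I)$, winds $k$ times around it.*

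*Proof.* Start at $\gamma(x)$ with velocity $V_-$, ignoring the wall. The solution descends to $\xi_c\in(0,a)$ and then ascends to the level $\xi(y)$. This takes time $T(\xi(x),c)+T(\xi(y),c)$. The equation $N=k$ says that this time equals
$$\int_{\eta(x)}^{\eta(y)+2\pi k}\frac{d\eta}{\sqrt{B+c}}.$$
Since $\dot\eta=\sqrt{B+c}$, the final value of $\eta$ is $\eta(y)+2\pi k$. So the arc ends at $\gamma(y)$, with velocity $V_+$ and with the stated winding number.

The whole arc lies in $0<\xi\le a+\delta$, so (5) applies wherever it meets the wall. The descending part starts transversally into $\Omega$. At a first return to $\partial\Omega$ it would have $V_-\cdot\nu\ge0$, contradicting (5). So it stays in $\Omega$. The same argument applies to the ascending part, run backwards from $\gamma(y)$ with velocity $-V_+$.

Thus the arc is a flight. Reflection preserves its final tangential momentum $P_+(y,c)$, which gives (9). ∎

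## 4. Proof of (A)

Fix a positive integer $k_0>\max_{x,y\in I}N(x,y,\varepsilon)$, and let $\mathcal S=\{k_0,k_0+1,\dots\}$.

### Periodic orbits

For $k\in\mathcal S$, $x,y\in I$ and $0<c\le\varepsilon$, put
$$S_k(x,y,c)=J(\xi(x),c)+J(\xi(y),c)+\int_{\eta(x)}^{\eta(y)+2\pi k}\sqrt{B+c}\;d\eta .$$
This function is $C^1$, and (3) gives
$$\partial_xS_k=-P_-(x,c),\qquad \partial_yS_k=P_+(y,c),\qquad \partial_cS_k=\tfrac12L(c)\big(k-N(x,y,c)\big).$$

Let $k_1,\dots,k_n\in\mathcal S$, with indices read modulo $n$. By (8), there is $\varepsilon'\in(0,\varepsilon)$ with $N(x,y,\varepsilon')>\max_ik_i$ for all $x,y\in I$. Minimise
$$W=\sum_{i=1}^nS_{k_i}(x_i,x_{i+1},c_i)$$
over the compact box $x_i\in I$, $c_i\in[\varepsilon',\varepsilon]$. The partial derivatives are
$$\frac{\partial W}{\partial x_i}=P_+(x_i,c_{i-1})-P_-(x_i,c_i),\qquad
\frac{\partial W}{\partial c_i}=\tfrac12L(c_i)\big(k_i-N(x_i,x_{i+1},c_i)\big).$$

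Each derivative is negative when its variable is at the lower end of its range, and positive at the upper end. For $x_i$ this is (6). For $c_i$ it follows from the choice of $\varepsilon'$ and $k_0$. So a minimum point lies on no face of the box, and all the derivatives vanish there:
$$N(x_i,x_{i+1},c_i)=k_i,\qquad P_+(x_{i+1},c_i)=P_-(x_{i+1},c_{i+1}).$$
By the Lemma, the states $z_i=(x_i,P_-(x_i,c_i))$ satisfy $\beta z_i=z_{i+1}$. They form a periodic orbit with winding numbers $k_1,\dots,k_n$.

### Coding

For $k\in\mathcal S$, the level set $N^{-1}(k)\subset I^2\times(0,\varepsilon]$ is compact by (8). Let $R_k\subset M_h$ be its image under $(x,y,c)\mapsto(x,P_-(x,c))$. Then $R_k$ is compact, and it lies in the domain of $\beta$ by the Lemma. Let $R=\bigcup_{k\in\mathcal S}R_k$.

A state $z\in R$ determines its triple $(x,y,c)$ continuously. Indeed, $\gamma(x)$ and $\gamma(y)$ are the base points of $z$ and $\beta z$, and $c$ is given by (1). Hence $\kappa(z)=N(x,y,c)$ is a continuous function $R\to\mathcal S$, equal to $k$ exactly on $R_k$.

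Let $\Lambda$ be the set of states whose two-sided orbit is defined and stays in $R$. Put
$$\Pi(z)=\big(\kappa(\beta^iz)\big)_{i\in\mathbb Z}.$$
Then $\beta(\Lambda)=\Lambda$, and $\Pi$ is continuous and intertwines $\beta$ with the shift. The orbits constructed above lie in $\Lambda$ and realise all periodic sequences.

Now take any $(k_i)\in\mathcal S^{\mathbb Z}$. For each $n$, the word $k_{-n},\dots,k_n$ gives a periodic orbit $(z_i^n)_i$ with $z_i^n\in R_{k_i}$ for $|i|\le n$. Along a diagonal subsequence, $z_i^n\to z_i\in R_{k_i}$ for every $i$. By continuity, $\beta z_i=z_{i+1}$. So $z_0\in\Lambda$ and $\Pi(z_0)=(k_i)$, and $\Pi$ is onto.

For finite $\mathcal A\subset\mathcal S$, the same diagonal argument in the compact set $\bigcup_{k\in\mathcal A}R_k$ shows that $\Pi^{-1}(\mathcal A^{\mathbb Z})$ is compact. It has the full shift on $\mathcal A$ as a factor. Topological entropy does not increase on passing to a factor of a compact system [10, Chapter 7], so its entropy is at least $\log|\mathcal A|$. ∎

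## 5. Proof of (B)

This section does not use Section 4. Let $F$ be a first integral that is analytic in $\alpha$, or equivalently in $p$. By (5), $(s,P_\pm(s,c))$ is a state for all $s\in I$ and $|c|<\delta$. For fixed $s$, the functions $c\mapsto F(s,P_\pm(s,c))$ are therefore analytic on $(-\delta,\delta)$.

Fix $x,y\in I$. By (8) and the intermediate value theorem, $N(x,y,c)$ is an integer for a sequence of values $c\downarrow0$. For these values, the Lemma gives
$$F\big(x,P_-(x,c)\big)=F\big(y,P_+(y,c)\big). \tag{10}$$
They accumulate at an interior point of $(-\delta,\delta)$, so (10) holds for all $|c|<\delta$ by the identity theorem. Since $x$ and $y$ were arbitrary, both sides equal a function $\varphi(c)$ of $c$ alone.

Let $c\in[0,\varepsilon]$. By (6) and the intermediate value theorem, some $s\in I$ satisfies $P_-(s,c)=P_+(s,0)$. Evaluating $F$ at this state gives $\varphi(c)=\varphi(0)$.

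So $F=\varphi(0)$ at all states $(s,P_-(s,c))$ with $s\in I$ and $0\le c\le\varepsilon$. These include the open set
$$O=\big\{(s,p):\ s_-<s<s_+,\ \ p\text{ strictly between }P_-(s,0)\text{ and }P_-(s,\varepsilon)\big\}.$$
This set is non-empty, because $\xi'(0)=0\ne\eta'(0)$ gives $P_-(0,0)\ne P_-(0,\varepsilon)$. The first assertion is proved.

Now let $\partial\Omega$ and $F$ be analytic. Then $F$ is constant on the component of $M_h$ that contains $O$. If $\partial\Omega$ is connected, as is assumed in [3, Section 4], this component is all of $M_h$ and the proof is complete.

*Tables with holes.* Let $\Gamma\neq\emptyset$ be the union of the boundary components over which $F\equiv\varphi(0)$. Suppose that the union $\Gamma'$ of the others is non-empty. On the full cylinder $\xi\in\mathbb R$, the regularised solutions are the reparametrised geodesics of the smooth metric $(A+B)(d\xi^2+d\eta^2)$, by Maupertuis' principle [8, §45].

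The preimage of $\overline\Omega$ in this cylinder is compact and connected, so it contains a shortest path from the preimage of $\Gamma'$ to that of $\Gamma$. By minimality, this path is a geodesic that meets the boundary only at its ends, and orthogonally there. It therefore projects to a flight. So $\beta$ maps a non-empty open set of states over $\Gamma'$ to states over $\Gamma$. By analyticity, $F\equiv\varphi(0)$ over a component of $\Gamma'$, a contradiction. ∎

## 6. Complements

**Shadowing.** The function $N$ is bounded when $c$ is bounded away from $0$. So $c\to0$ uniformly on $R_k$ as $k\to\infty$. By (1), the level $c=0$ consists of the collision orbit $\xi\equiv0$ and its stable and unstable manifolds. The initial and final states of our flights therefore approach these manifolds as $k\to\infty$, as in [3].

**Local integrals.** At boundary points with $\xi=a$, the vector $V_+$ reflects into $V_-$. So, as $\delta\to0$, all the states $(s,P_\pm(s,c))$ used in Section 5 approach the compact set
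$$Z=\{(q,V_-(q,0)):\ q\in\partial\Omega,\ \xi(q)=a\}.$$
Given a neighbourhood of $Z$, we can take $\delta$ so small that they all lie in it. Thus the first assertion of (B) also holds for integrals defined only on that neighbourhood. Reversing the sign of $\dot\eta$ gives the same statement for the opposite direction of winding. This recovers the local non-integrability theorem of [3, Section 5.4].

**Negative energies.** For $h<0$, we take $M_h$ over the part of the wall where the kinetic energy is positive. Recall that $2\cosh a=\min_{\partial\Omega}(r_1+r_2)$.

**Proposition.** *Statement (A) and the first assertion of (B) hold for every*
$$h>-\frac{m_1+m_2}{1+\cosh a}.$$

*Proof.* Let $h<0$ lie in this range. Then
$$A=2(\cosh\xi-1)\big(\mu+h(1+\cosh\xi)\big)$$
is positive on $(0,a+\delta_0]$ for some $\delta_0>0$. Also $h>-\mu/2$, so $A''(0)=2\mu+4h>0$ and
$$B\ge m_1(1-\cos\eta)^2+m_2(1+\cos\eta)^2>0.$$

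Choose $b\in(0,a)$ with $A'>0$ on $(0,b]$. In Section 3, take $\delta$ smaller than both $\delta_0$ and $\min_{[b,a+\delta_0]}A$. For $0<c\le\delta$, the equation $A=c$ then has exactly one root $\xi_c$ in $[0,a+\delta_0]$, and this root lies in $(0,b)$.

Split the integrals (2) at $b$. Section 2 applies to the parts over $[\xi_c,b]$. The parts over $[b,\rho]$ have smooth integrands and can be differentiated directly. So $T$ and $J$ are smooth and satisfy (3) and (4) for $a\le\rho\le a+\delta$ and $0<c\le\delta$. This is the only range used, so Sections 3 and 4 and the proof of the first assertion of (B) apply unchanged. ∎

## References

1. S. Aubry and G. Abramovici, *Chaotic trajectories in the standard map. The concept of anti-integrability*, Physica D 43 (1990), 199–219.
2. S. Baranzini, V. Barutello, I. De Blasi and S. Terracini, *On the Birkhoff conjecture for Kepler billiards*, preprint (2025).
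3. S. Baranzini and S. Terracini, *Analytic rigidity and symbolic dynamics for two-centre billiards*, arXiv:2609.02310 (2026).
4. S. Bolotin and D. Treschev, *The anti-integrable limit*, Russian Math. Surveys 70 (2015); arXiv:1601.06093.
5. C. G. J. Jacobi, *Vorlesungen über Dynamik*, Reimer, Berlin, 1884.
6. V. V. Kozlov, *Integrability and non-integrability in Hamiltonian mechanics*, Russian Math. Surveys 38:1 (1983), 1–76.
7. G. N. Piftankin and D. V. Treschev, *Separatrix maps in Hamiltonian systems*, Russian Math. Surveys 62:2 (2007), 219–322.
8. V. I. Arnold, *Mathematical Methods of Classical Mechanics*, 2nd ed., Springer, 1989.
9. A. Takeuchi and L. Zhao, *Conformal transformations and integrable mechanical billiards*, arXiv:2110.03376.
10. P. Walters, *An Introduction to Ergodic Theory*, Springer, 1982.
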